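\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cU{{\mathcal U}}
\newcommand\DD{{\mathbf D}}
\newcommand\HH{{\mathbf H}}
\newcommand\LL{{\mathbf L}}
\newcommand\VV{{\mathbf V}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fv{{\mathfrak v}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
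\newcommand\gp{{\rm gp}}
\newcommand\id{{\rm id}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}

\title[Automorphism groups and orbits of small codimension]
{Automorphism groups of complete varieties with an orbit
of codimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete variety, not assumed normal or projective,
over an algebraically closed field of any characteristic. We prove
that if an algebraic group acts on $X$ with an orbit of codimension
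at most one, then the group of components of $\Aut(X)$ is
commensurable with an arithmetic group. This follows from a relative
statement, valid for orbits of any codimension. The bound on the
codimension is sharp, and in characteristic $0$ every arithmetic
group occurs up to commensurability.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The automorphisms of a complete variety $X$ over an algebraically
closed field $k$ are the rational points of a smooth group scheme
$\Aut(X)$, locally of finite type (see \cite{MO}). Its neutral
component $\Aut^0(X)$ is an algebraic group. The discrete quotient
$\pi_0 \Aut(X)$ is much harder to control. It need not be finitely
generated, by work of Lesieutre \cite{Le}, and Dinh and Oguiso showed
that this happens already for complex surfaces \cite{DO}.

The situation improves when an algebraic group acts on $X$ with large
orbits. Our first result determines how large they have to be. We call
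two groups \emph{commensurable} if they have isomorphic subgroups of
finite index.

\begin{thm}\label{thm:main}
Let $X$ be a complete variety on which a smooth connected algebraic
group $G$ acts with an orbit of codimension at most $1$. Then
$\pi_0 \Aut(X)$ is commensurable with an arithmetic group; in
particular, it is finitely presented. If $G$ is linear, then $\Aut(X)$
is an algebraic group, which is linear when the orbit is dense.
\end{thm}

For a normal projective variety with a dense orbit, this is due to
Brion \cite[Thms.~1, 3]{Br18}, after work of Fu and Zhang on linear
groups acting on compact K\"ahler manifolds \cite{FZ}. Brion later
treated orbits of codimension $1$ for \emph{linear} groups, again on
normal projective varieties \cite[Thm.~2]{Br21}.
Theorem~\ref{thm:main} removes normality and projectivity from all
these statements. Its first assertion in codimension $1$ appears to be
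new even for smooth complex projective varieties. In a related
direction, Lucchini Arteche and Terpereau \cite{LT} describe the
automorphisms that commute with $G$, for almost homogeneous varieties
and for reductive actions of complexity one.

Codimension $2$ cannot be allowed. Indeed, let $S$ be the surface of
\cite{DO}, which is birational to a K3 surface. Then $\PGL_{n+1}$ acts
on $\bP^n \times S$ with orbits of codimension $2$, and
$\pi_0 \Aut(\bP^n \times S) = \Aut(S)$ is not finitely generated.

Nevertheless, there is a statement for all codimensions. Let a smooth
connected algebraic group $G$ act on a complete variety $X$. Choose a
dominant rational map $q : X \dashrightarrow Y$ to a normal projective
variety, which identifies $k(Y)$ with $k(X)^G$. Given an algebraic
subgroup $Q \subset \Aut(Y)$, put
\[ N := \{ g \in \Aut(X) \mid q \circ g = h \circ q
\text{ for some } h \in Q \}. \]
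Denote by $\Alb(X)$ the Albanese variety of $X$ for rational maps.
Every automorphism of $X$ induces an automorphism of the variety
$\Alb(X)$. Taking its linear part yields a homomorphism
\[ \ell : \pi_0 N \longrightarrow \Aut_{\gp}(\Alb(X)). \]

\begin{thm}\label{thm:rel}
Keep the above notation.
\begin{enumerate}
\item[{\rm (i)}] If $G$ is linear, then $N$ is an algebraic group.
If $Q$ is linear as well, then so is $N$.
\item[{\rm (ii)}] For arbitrary $G$, the homomorphism $\ell$ has finite
kernel and arithmetic image, and it is injective on a subgroup of
finite index.
\end{enumerate}
\end{thm}

For $X$ normal and projective and $Q$ trivial, (i) is
\cite[Thm.~1]{Br21}. We follow Brion's method, based on the Tits
fibration, and add an equivariant form of Chow's lemma for groups with
infinitely many components. (For complex manifolds with an invariant
big class, equivariant K\"ahler models were obtained by Jia and Meng
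\cite{JM}.)

Most of the work goes into (ii). The proof of \cite[Thm.~3]{Br18} uses
that $X$ is a homogeneous bundle over $\Alb(X)$. In our setting $G$
need not act transitively on $\Alb(X)$, and the Albanese map need not
be a morphism. In positive characteristic, we construct enough
automorphisms by hand. Over $\bC$, we let a central role be played by
a bundle over an abelian variety which is analytically the quotient of
a unipotent group by an arithmetic subgroup. We show that descending
to $X$ is a constructible condition on finitely many jets of an
automorphism of this bundle. We also show that all subgroups defined
by such conditions have arithmetic image
(Proposition~\ref{prop:criterion}).

Our last result says that in characteristic $0$ there is no further
restriction on the commensurability class.

\begin{thm}\label{thm:conv}
Assume that $k$ has characteristic $0$. Every arithmetic group is
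commensurable with $\pi_0 \Aut(X)$ for some smooth projective variety
$X$ on which a connected commutative algebraic group acts with a dense
orbit.
\end{thm}

The varieties are blow-ups of the example in \cite[Rem.~5.5]{Br18}.
We do not determine which arithmetic groups occur in positive
characteristic.

\section{Some preliminary results}
\label{sec:prel}

Varieties are integral, separated and of finite type over $k$.
Algebraic groups are smooth and identified with their $k$-points,
except where we speak of group schemes. A connected algebraic group
$G$ has a largest connected linear subgroup $G_{\aff}$, and a largest
subgroup $G_{\ant}$ which is anti-affine, i.e., has only constant
regular functions. The latter is central, and
$G = G_{\aff} G_{\ant}$ (see \cite{BSU}). If $G$ acts on a variety $X$,
then it acts on $\Alb(X)$ by translations. For a faithful action, the
kernel of $G \to \Alb(X)$ is affine. This is the theorem of Nishi and
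Matsumura (see \cite{Ma,Br10}), applied to the smooth locus of $X$.

A group of rational points of a linear algebraic $\bQ$-group $\HH$ is
\emph{arithmetic} if it shares a subgroup of finite index with the
group of integer points of its Zariski closure. For an abelian variety
$A$, this applies to subgroups of $\Aut_{\gp}(A)$, with $\HH$ the unit
group of $\End(A) \otimes \bQ$. We use the following facts.
\begin{enumerate}
\item[(A1)] The intersection of an arithmetic group with an algebraic
subgroup of $\HH_{\bC}$ is arithmetic. This follows from the
definition, and is used by R\'emond in \cite[Lem.~5.4]{Br18}.
\item[(A2)] Arithmetic groups are finitely presented, and their images
under homomorphisms of algebraic $\bQ$-groups are arithmetic
\cite[Thms.~4.1, 4.2]{PR}.
\item[(A3)] Every group of unipotent integer matrices is arithmetic
\cite[Chap.~II]{Ra}.
\end{enumerate}

The first lemma is well known.

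\begin{lemma}\label{lem:bounded}
Let $Z$ be a projective scheme.
\begin{enumerate}
\item[{\rm (i)}] The stabilizer in $\Aut(Z)$ of the numerical class of
an ample line bundle $\Theta$ is an algebraic group.
\item[{\rm (ii)}] Let an abstract group $N$ act on $Z$, and on a
projective variety $Y$ through an algebraic group $Q$. Let $Z \to Y$ be
an equivariant morphism, and assume that some $N$-linearized line
bundle is ample over $Y$. Then the closure of the image of $N$ in
$\Aut(Z) \times Q$ is an algebraic group.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Hilbert polynomial of the graph of $g$ relative to
$\Theta \boxtimes \Theta$ depends only on the numerical class of
$\Theta \otimes g^*\Theta$ (see \cite[Thm.~9.6.3]{FGA}). So these graphs
lie in a Hilbert scheme of finite type.

(ii) Twist the given bundle by a high power of an ample bundle on $Y$.
The result is ample, and its numerical class is fixed by the preimage
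of $Q^0$ in $N$. Now apply (i).
\end{proof}

For algebraic groups, statements like the next one go back to Sumihiro
\cite{Su}; see also \cite{RY}.

\begin{lemma}\label{lem:chow}
Let $Z \dashrightarrow X$ be a birational map of complete varieties,
equivariant under an arbitrary group $N$. Then it becomes a morphism
after blowing up some nonzero $N$-stable ideal of $\cO_Z$.
\end{lemma}

\begin{proof}
By Chow's lemma, $X$ is the image of a projective variety under a
birational morphism. Hence the map is resolved by blowing up some
nonzero ideal $I \subset \cO_Z$. By equivariance, it is also resolved
by blowing up $gI$ for any $g \in N$. Let $Z'$ be the blow-up of the
coherent ideal $J := \sum_{g \in N} gI$. At a point $z \in Z'$, the
principal ideal $J \cO_{Z',z}$ is the sum of the ideals
$(gI) \cO_{Z',z}$, and hence equals one of them. So $Z'$ maps to the
blow-up of $gI$, and then to $X$, in a neighborhood of $z$.
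\end{proof}

The blow-up of an $N$-stable ideal carries an $N$-linearized relatively
ample line bundle, and the existence of such a bundle is preserved
under composition of equivariant morphisms. We use this without
further mention.

We also need a descent statement; compare \cite[\S 2]{LT}.

\begin{lemma}\label{lem:descent}
Let $\pi : X_1 \to X$ be a proper birational morphism of varieties, and
$\cG$ an algebraic group acting on $X_1$. If the elements of a dense
subgroup descend to automorphisms of $X$, then the action of $\cG$
descends to $X$.
\end{lemma}

\begin{proof}
By density, $\cG$ stabilizes the closed subset $X_1 \times_X X_1$ of
$X_1 \times X_1$. This yields a map $a : \cG \times X \to X$ on
$k$-points, which is continuous since $\id \times \pi$ is closed and
surjective. For a local section $u$ of $\cO_X$, the function $a^*u$ is
a local section of $\cO_{\cG} \boxtimes \pi_* \cO_{X_1}$. Its image in
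$\cO_{\cG} \boxtimes \cF$, where $\cF := \pi_* \cO_{X_1}/\cO_X$,
vanishes on $\{g\} \times X$ for a dense set of $g$. Locally, $\cF$ has
a finite filtration whose quotients are structure sheaves of
subvarieties. By induction on its length, this image is zero. Thus $a$
is a morphism.
\end{proof}

\section{Proof of Theorem \ref{thm:rel} (i)}
\label{sec:lin}

The following construction serves for both parts of the theorem.
The first two paragraphs of its proof adapt \cite[\S 3]{Br18} and
\cite[\S 2]{Br21}.

\begin{proposition}\label{prop:model}
Let $X$ be a complete variety, $N \subset \Aut(X)$ a closed subgroup,
and $G \subset N$ a connected linear normal subgroup. Let
$\varphi : X \dashrightarrow Z$ be a dominant equivariant rational map
to a projective $N$-variety, such that $k(X)^G$ is a finite extension
of $k(Z)$. Then there exist
\begin{enumerate}
\item[{\rm (a)}] a projective $N$-variety $X_1$ and an equivariant
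birational morphism $\pi : X_1 \to X$ such that $\varphi \circ \pi$ is
a morphism;
\item[{\rm (b)}] $N$-linearized line bundles $L$ and $L_\pi$ on $X_1$,
ample over $Z$ and over $X$ respectively.
\end{enumerate}
In characteristic $0$, one may take $X_1$ smooth.
\end{proposition}

\begin{proof}
Let $X_0 \subset X$ be the $N$-stable open subset where $\varphi$ is
defined and the $G$-orbits have maximal dimension. By Rosenlicht's
theorem, this dimension is $\dim X - \dim Z$. So the geometric generic
fiber of $X_0 \to Z$ consists of finitely many orbits, each open and
closed. Denote by $G_n$ the $n$th infinitesimal neighborhood of the
identity. Sending a point with stabilizer scheme $H$ to the ideal of
$H \cap G_n$ defines an $N$-equivariant rational map
\[ \tau : X \dashrightarrow \Grass(\cO(G_n)). \]
By \cite[Lem.~3.1]{Br18}, for $n \gg 0$ the normalizer of $H \cap G_n$
is that of $H^0$, and the morphism $G/H \to G/N_G(H^0)$ is affine.
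Choose $n$ suitable for each of the above orbits. Shrink $X_0$ to the
locus over which the schemes $H \cap G_n$ form a flat family. Then the
morphism $(\varphi,\tau)$ from $X_0$ to the closure of its image has an
affine generic fiber.

Take the closure of the graph of $(\varphi,\tau)$ and blow up the
complement of $X_0$. This complement becomes the support of an
$N$-stable effective Cartier divisor $\Delta$. Let $\cF$ be the direct
image of $\cO(m\Delta)$ on $Z \times \Grass(\cO(G_n))$. For $m \gg 0$,
its generic stalk contains generators of the coordinate ring of the
affine generic fiber. Hence $X$ is equivariantly birational to a closed
subvariety $Z_0 \subset \bP(\cF)$. The product of $\cO(1)$ with a high
power of the Pl\"ucker bundle is $N$-linearized and ample over $Z$.

By Lemma \ref{lem:chow}, an equivariant blow-up $Z_1$ of $Z_0$ maps to
$X$. By that lemma again, the blow-up $X_1$ of some $N$-stable ideal
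$J \subset \cO_X$ maps to $Z_1$. The universal property shows that
$X_1$ is also the blow-up of $J \cO_{Z_1}$. This gives (a) and (b).
In characteristic $0$, we apply functorial resolution of singularities,
which is a sequence of blow-ups with $N$-stable centers (see
\cite[Chap.~3]{Ko07}).
\end{proof}

We now take the notation of Theorem \ref{thm:rel}. The pairs $(g,h)$
with $q \circ g = h \circ q$ form a closed subgroup of
$\Aut(X) \times Q$, the stabilizer of the closure of the graph of $q$.
Its projection to $\Aut(X)$ is of finite type, and has trivial
scheme-theoretic kernel as $q$ is dominant. So $N$ is a closed subgroup
of $\Aut(X)$, equipped with a homomorphism to $Q$.

Assume that $G$ is linear. We may replace it with the largest connected
linear subgroup of $\Ker(N \to Q)$, which is normal in $N$ and has the
same invariant field. Apply Proposition \ref{prop:model} with $Z = Y$.
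The closure $\cG$ of $N$ in $\Aut(X_1) \times Q$ is an algebraic group
(Lemma \ref{lem:bounded}) and acts on $X$ (Lemma \ref{lem:descent}).
By density, $q$ is $\cG$-equivariant. So $\cG$ maps onto $N$, and $N$
is algebraic.

If $Q$ is linear, then the normal variety $Y$ has an ample
$Q^0$-linearized line bundle (see \cite{Su}). Hence $X_1$ has an ample
$N^0$-linearized line bundle, and $N$ is linear.

\section{Proof of Theorem \ref{thm:rel} (ii): reductions and
positive characteristic}
\label{sec:red}

We begin in arbitrary characteristic. Replacing $G$ with the neutral
component of $\Ker(N \to Q)$, we may assume that $G$ is a normal
subgroup of $N$. Let $f : X \dashrightarrow A := \Alb(X)$ be the
Albanese map, and put
\[ \Gamma := \ell(N), \quad E := G_{\ant}, \quad
A_G := \text{image of $G$ in $A$}, \quad B := A/A_G. \]
Rational maps from $Y$ to abelian varieties correspond to $G$-invariant
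rational maps from $X$. So $B = \Alb(Y)$, and $Q$ acts on $B$. Replacing
$Y$ with the normalized graph of $Y \dashrightarrow B$ does not change
$N$. Thus we may assume that $Y \to B$ is a morphism. Likewise, we may
assume that $Y$ is smooth in characteristic $0$.

The rational map
\[ \varphi := (q,f) : X \dashrightarrow Z := Y \times_B A \]
is $N$-equivariant and $G_{\aff}$-invariant. It is dominant, since $G$
is transitive on the fibers of $Z \to Y$. By the Nishi--Matsumura
theorem, $\dim G/G_{\aff} = \dim A_G$. So the general
$G_{\aff}$-orbits have dimension at least
$\dim X - \dim Y - \dim A_G = \dim X - \dim Z$. Therefore
Proposition \ref{prop:model} applies to $G_{\aff}$ and $\varphi$.
We fix the resulting $X_1$, $\pi$, $L$, $L_\pi$, with $X_1$ smooth in
characteristic $0$. We still write $f$ and $\varphi$ for the induced
morphisms on $X_1$.

\begin{lemma}\label{lem:kernel}
The kernel of $\ell : \pi_0 N \to \Gamma$ is finite. If $\Gamma$ is
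finitely generated, then $\ell$ is injective on a subgroup of finite
index.
\end{lemma}

\begin{proof}
The preimage $N_1 \subset N$ of this kernel acts on $Z$ through an
algebraic subgroup of $Q \times A$. As in Section \ref{sec:lin},
Lemmas \ref{lem:bounded} and \ref{lem:descent} show that $N_1$ lies in
an algebraic subgroup of $N$. So $N_1/N^0$ is finite.

Let $r > \dim N$. The pairs $(g,x) \in N_1 \times X_1^r$ with
$g \neq 1$ and $gx = x$ form a set of dimension at most
$\dim N + r(\dim X - 1) < \dim X_1^r$. So a general point of $X_1^r$ is
fixed by no nontrivial element of $N_1$. The closure of
$\{ (x,gx) \mid x \in X_1^r, \ g \in N^0 \}$ is generically flat over the
first factor, and its general fibers are supported on closures of
$N^0$-orbits. It defines an $N$-equivariant, $N^0$-invariant rational
map from $X_1^r$ to its Hilbert scheme. The closure of the image is a
projective variety with an action of $\pi_0 N$, on which $N_1/N^0$
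acts faithfully. The second assertion follows, because finitely
generated groups of automorphisms of a variety are residually finite
\cite{BL}.
\end{proof}

In view of (A2), \emph{it remains to prove that $\Gamma$ is
arithmetic}. For this we may pass to subgroups of finite index.

Let $T_E$ be the largest torus of $E$; it acts trivially on $Z$.
Replacing $L$ with a power, we may assume that $X_1$ embeds in
$\bP(\varphi_* L)$. Then the weights of $T_E$ in $\varphi_* L$ span
$X^*(T_E) \otimes \bQ$. They are finite in number and permuted by $N$.
Hence
\[ N^\sharp := \{ g \in N \mid g \text{ centralizes $T_E$ and maps to }
Q^0 \} \]
is a closed subgroup of finite index. It acts on $B$ by translations.

\medskip

For the rest of this section, $k$ has characteristic $p > 0$. Then
$E/T_E$ is an abelian variety (see \cite[Prop.~5.4.1]{BSU}). Let $A_0$
be the largest abelian subvariety of $E$, and $i : A_0 \to A_1$ the
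isogeny onto its image in $A$. For $g \in N^\sharp$, the endomorphism
$\Int(g) - \id$ of $E$ vanishes on $T_E$, so it takes values in $A_0$.
Thus $\ell(g) - 1$ maps $A$ to $A_G$, and $A_G$ to $A_1$. In particular,
\begin{equation}\label{eqn:unip}
\ell(N^\sharp) \text{ acts unipotently on } A/A_1.
\end{equation}

The failure of the Albanese map to be defined on $X$ is measured by
\[ d : R := (X_1 \times_X X_1)_{\rm red} \longrightarrow A, \quad
(x,x') \longmapsto f(x) - f(x'). \]
We have $d \circ g = \ell(g) \circ d$ for all $g \in N$. Put
$D := d(R)$, and let $C$ be the neutral component of the closed subgroup
generated by $D$. Both are stable under $\Gamma$.

\begin{lemma}\label{lem:diff}
A subgroup of finite index of $\Gamma$ acts unipotently on $C$.
\end{lemma}

\begin{proof}
View $R$ as a scheme over $X_1$ via the first projection. The bundles
$L_\pi$ and $L$ yield an $N$-linearized line bundle on $R$, ample over
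$Z$. Choose a homomorphism $A \to A'$ which restricts to an isogeny
$A_G \to A'$; then $Z \to Y \times A'$ is finite. Twisting by a
sufficiently ample bundle from $Y$, we obtain an $E$-linearized line
bundle $\Theta$ on $R$ which is ample over $A'$, and whose numerical
class is fixed by $N^\sharp$.

Every $E$-linearized line bundle on $R$ which is ample over $A'$ is
nef. Indeed, a power of it is a quotient of the pull-back of its direct
image, an $E$-linearized vector bundle on $A'$. Now $A'$ is the quotient
of $E$ by a commutative affine group scheme, whose simple modules have
dimension $1$. So this vector bundle is an iterated extension of
translation-invariant line bundles, and hence is nef.

Let $\theta$ be ample on $D$. As $d$ is $E$-invariant, it follows that
$a\Theta - d^*\theta$ is nef for some $a > 0$. Thus $g^* d^* \theta$ and
$a \Theta - g^* d^* \theta$ are nef for all $g \in N^\sharp$. The nef
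cone is closed and contains no line, so the $g^* d^* \theta$ lie in
finitely many numerical classes. Also, $d^*$ is injective on numerical
classes. By Lemma \ref{lem:bounded}, a subgroup of finite index
$\Gamma' \subset \Gamma$ acts on $D$ through $\Aut^0(D)$.

Each irreducible component $D_j$ of $D$ is stable under $\Aut^0(D)$.
By the rigidity lemma, the morphism
$\Aut^0(D) \times D_j \to A$, $(\sigma,x) \mapsto \sigma(x) - x$ does
not depend on $x$. So for $\alpha \in \Gamma'$, the map $\alpha - 1$
takes the same value at $x \in D_j$ and at $\alpha(x)$. Thus
$(\alpha - 1)^2$ vanishes on $D$, and hence on $C$.
\end{proof}

Let $\Gamma^+$ be the common stabilizer of $A_1$ and $C$ in
$\Aut_{\gp}(A)$. This is an arithmetic group containing $\Gamma$. The
natural map
\[ \rho : \Gamma^+ \longrightarrow
\Aut_{\gp}(A/A_1) \times \Aut_{\gp}(C) \]
comes from a homomorphism of algebraic $\bQ$-groups.

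\begin{lemma}\label{lem:construct}
$\Gamma$ contains a subgroup of finite index of $\Ker(\rho)$.
\end{lemma}

\begin{proof}
A positive multiple of $f$, taken modulo $C$, is constant on the fibers
of $\pi$. The image of $X_1$ in $X \times A/C$ is then proper and
bijective over $X$, so it maps to $X$ by a finite universal
homeomorphism. Hence one of its iterated Frobenius morphisms factors
through $X$ (see \cite[Prop.~6.6]{Ko97}). Multiplication by $p$ on $A/C$
factors through Frobenius. So there is an integer $n_1 > 0$ such that
$n_1 f$ induces a morphism $X \to A/C$.

Choose $j : A_1 \to A_0$ such that $i \circ j$ is multiplication by
some $n_2 > 0$. The elements of $\Ker(\rho)$ of the form
$\alpha = 1 + n_1 n_2 \delta$, where $\delta \in \End(A)$, form a
subgroup of finite index. For such an $\alpha$, the map $\delta$
vanishes on $C$ and takes values in $A_1$. So we obtain morphisms
\[ u_\alpha := j \circ \delta \circ n_1 f : X \to A_0, \qquad
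g_\alpha : X \to X, \quad x \mapsto u_\alpha(x) \cdot x. \]
We have $f \circ g_\alpha = \alpha \circ f$. Together with the identity
$\alpha' \alpha - 1 = (\alpha' - 1) \alpha + (\alpha - 1)$, this gives
$g_{\alpha'} \circ g_\alpha = g_{\alpha' \alpha}$. So $g_\alpha$ is an
automorphism. It preserves every $G$-orbit, hence lies in $N$, and
$\ell(g_\alpha) = \alpha$.
\end{proof}

By (\ref{eqn:unip}) and Lemma \ref{lem:diff}, there is a subgroup of
finite index $\Gamma' \subset \Gamma$ with $\rho(\Gamma')$ unipotent.
By (A3), $\rho(\Gamma')$ has finite index in the group of integer points
of its Zariski closure. The preimage of this closure in $\Gamma^+$ is
arithmetic by (A1), and contains $\Gamma'$ with finite index by
Lemma \ref{lem:construct}. This proves Theorem \ref{thm:rel} in
positive characteristic.

\section{An arithmeticity criterion}
\label{sec:crit}

In this section, $k = \bC$ and $A$ is any abelian variety. Let
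\[ 0 \longrightarrow U \longrightarrow A^\natural \longrightarrow A
\longrightarrow 0 \]
be its universal vector extension (see \cite{MM} and
\cite[\S 5.4]{BSU}). It is functorial in $A$, and equals
$H_1(A,\bC)/H_1(A,\bZ)$ as a Lie group. Moreover,
$\cO(A^\natural) = \bC$, and every $\bG_a$-torsor over $A$ becomes
trivial over $A^\natural$.

Let $P \to A$ be a torsor under a torus $T$, and put
\[ M := P \times_A A^\natural. \]
The direct image of $\cO_M$ on $A$ is
$\bigoplus_{\chi \in X^*(T)} L_\chi \otimes \cU_A$. Here the $L_\chi$
are line bundles, and $\cU_A$ is filtered by the degree along $U$, each
step being an iterated extension of copies of $\cO_A$.

Let $\Pi$ be the group of pairs consisting of a $T$-equivariant
automorphism of $P$ and an element of
$A^\natural \rtimes \Aut_{\gp}(A)$, both inducing the same automorphism
of $A$. It acts on $M$, preserving the above grading and filtration.
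We again denote by $\ell : \Pi \to \Aut_{\gp}(A)$ the linear part.

We now uniformize $M$, in the spirit of the higher Albanese manifolds
of \cite{HZ}. Let $\fv$ be the Lie algebra of regular $T$-invariant
vector fields on $M$. Every $\gamma \in \Pi$ induces an element
$d\gamma$ of $\DD := \Aut(\fv)$. The $T$-invariant vector fields are
the sections of a vector bundle on $A^\natural$, an extension of the
tangent bundle by $\Lie(T) \otimes \cO$. This extension is pulled back
from the Atiyah extension of $P$, which is given by classes in
$H^1(A,\cO_A)$. So it splits. Hence $\fv$ trivializes the tangent
bundle of $M$, and we have a central extension
\[ 0 \longrightarrow \Lie(T) \longrightarrow \fv \longrightarrow
\Lie(A^\natural) \longrightarrow 0. \]

The fields in $\fv$ are complete, being invariant lifts of complete
fields to a principal bundle. They integrate to a transitive holomorphic
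action of a unipotent group $\VV$, with $\Aut(\VV) = \DD$. Choosing a
base point, we get $M = \VV/\Lambda$, where $\Lambda$ is an extension of
$H_1(A,\bZ)$ by $H_1(T,\bZ)$. These two groups are $\bZ$-forms of
$\Lie(A^\natural)$ and $\Lie(T)$. So $\VV$ has a $\bQ$-structure for
which $\Lambda$ is arithmetic and Zariski dense. Then
$\Aut(\Lambda) \subset \DD$ is arithmetic (see \cite[Chap.~6]{Se}), and
so is $\Lambda^r \rtimes \Aut(\Lambda) \subset \VV^r \rtimes \DD$ for
every $r$.

\begin{lemma}\label{lem:affine}
The group $\Pi$ consists exactly of the maps
$\gamma : x\Lambda \mapsto n \alpha(x) \Lambda$, where $n \in \VV$ and
$\alpha \in \Aut(\Lambda)$ satisfy
\begin{equation}\label{eqn:cond}
\Int(n) \circ \alpha \text{ fixes $\Lie(T)$ pointwise and stabilizes }
\Lie(U).
\end{equation}
Moreover, $d\gamma = \Int(n) \circ \alpha$, and $\ell(\gamma)$ acts on
$H_1(A,\bZ)$ as $\alpha$ does.
\end{lemma}

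\begin{proof}
For $\gamma \in \Pi$, we have
$\gamma(x \cdot z) = d\gamma(x) \cdot \gamma(z)$ for all $x \in \VV$ and
$z \in M$. So $\gamma$ has the stated form, and (\ref{eqn:cond}) holds
as $\gamma$ centralizes $T$ and normalizes $U$. Conversely, a map of
this form centralizes $T$ and normalizes $U$. It induces a
$T$-equivariant holomorphic automorphism of $P = M/U$, which is
algebraic by GAGA. It induces an element of
$A^\natural \rtimes \Aut_{\gp}(A)$ on $A^\natural = M/T$.
\end{proof}

Let $\Pi$ act on $\DD \times M^r$ by
$\gamma \cdot (\delta,z_1,\ldots,z_r) =
(d\gamma \circ \delta, \gamma z_1, \ldots, \gamma z_r)$.

\begin{lemma}\label{lem:bialg}
Let $\Omega \subset \DD \times M^r$ be a closed subvariety whose
preimage in $\DD \times \VV^r$ is a countable union of closed algebraic
subvarieties. Let $S$ be its stabilizer in $\Pi$. Then $\ell(S)$ is
arithmetic. Moreover, $S$ is generated by finitely many elements and
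the image of a connected subgroup of $\VV$.
\end{lemma}

\begin{proof}
Let $\LL$ be the algebraic group of triples
$(n,\lambda,\alpha) \in (\VV \times \VV^r) \rtimes \DD$ satisfying
(\ref{eqn:cond}). It acts algebraically on $\DD \times \VV^r$ by
\[ (\delta, (x_i)) \longmapsto
(\Int(n) \circ \alpha \circ \delta, (n \alpha(x_i) \lambda_i^{-1})). \]
Its subgroup $\widetilde\Pi$ defined by
$(\lambda,\alpha) \in \Lambda^r \rtimes \Aut(\Lambda)$ maps onto $\Pi$,
and contains the group $\Lambda^r$ of deck transformations.

The irreducible analytic components of the preimage of $\Omega$ are
permuted transitively by $\Lambda^r$. They are algebraic, by Baire's
theorem. The stabilizer $\LL' \subset \LL$ of one of them is therefore
an algebraic group, and $S$ is the image of $\LL' \cap \widetilde\Pi$.
The projection $(n,\lambda,\alpha) \mapsto (\lambda,\alpha)$ maps
$\LL' \cap \widetilde\Pi$ onto the intersection of
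$\Lambda^r \rtimes \Aut(\Lambda)$ with the image of $\LL'$. This
intersection is arithmetic by (A1). The kernel is an algebraic subgroup
of $\VV$, hence is connected. Both assertions now follow from (A2).
\end{proof}

We say that a subgroup $S \subset \Pi$ is \emph{finitely determined} if
there exist $r \geq 1$, a point $\xi \in \DD \times M^r$ and a
constructible subset $\Sigma \subset \DD \times M^r$ such that
$S = \{ \gamma \in \Pi \mid \gamma \xi \in \Sigma \}$.

\begin{proposition}\label{prop:criterion}
If $S$ is finitely determined, then $\ell(S)$ is arithmetic.
\end{proposition}

\begin{proof}
The torus $T$ is central in $\Pi$, and $\ell(T) = 1$. Replacing $S$ and
$\Sigma$ with $TS$ and $T\Sigma$, we may view $\xi$ and $\Sigma$ in
$\DD \times M'$, where $M' := M^r/T$. Note that $M'$ is a torsor over
$A^r$ under $H' := T' \times U^r$, where $T' := T^r/T$. A character of
$T'$ is a tuple $\chi = (\psi_1,\ldots,\psi_r)$ of characters of $T$
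with sum zero, and $L_\chi = L_{\psi_1} \boxtimes \cdots \boxtimes
L_{\psi_r}$.

Let $\Omega$ be an irreducible component of $\overline{S\xi}$ containing
$\xi$. Its stabilizer $S'$ in $S$ has finite index, so $S'\xi$ is dense
in $\Omega$ for dimension reasons. Thus $\Sigma$ contains a dense open
subset of $\Omega$. If $\gamma \in \Pi$ stabilizes $\Omega$, then
$\gamma S' \xi$ meets this open subset, so $\gamma \in S$. We may
therefore assume that $S$ is the stabilizer of $\Omega$ in $\Pi$, and
has a dense orbit in $\Omega$. We will check that
Lemma \ref{lem:bialg} applies to the preimage of $\Omega$ in
$\DD \times M^r$.

\smallskip\noindent
\emph{Step 1.} Let $W$ be the closure of the image of $\Omega$ in $A^r$,
and $W_0$ the largest abelian subvariety stabilizing $W$. Then $W/W_0$
is of general type, and hence has a finite automorphism group (see
\cite[Thm.~10.9, Cor.~14.3]{Ue}). As $S$ acts on it with a dense orbit,
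it is a point. So $W$ is a translate of $W_0$. We claim that
\begin{equation}\label{eqn:trivial}
\begin{gathered}
\text{a line bundle on $W$ which has an $S$-invariant class}\\
\text{and a nonzero section is trivial.}
\end{gathered}
\end{equation}
Indeed, such a bundle is the pull-back of an ample bundle on the
quotient of $W$ by its connected stabilizer. The group $S$ acts on this
quotient and fixes the class of that ample bundle. So it acts through a
finite group, and the quotient is again a point.

\smallskip\noindent
\emph{Step 2.} Let $M'_W \subset M'$ be the preimage of $W$. Let
$\Xi \subset X^*(T')$ be the group of those $\chi$ for which
$L_\chi|_W$ is trivial. Choose a basis $\chi_1,\ldots,\chi_s$ of $\Xi$.
Trivializations of the $L_{\chi_j}|_W$ yield invertible functions
$u_1,\ldots,u_s$ on $M'_W$. We also have a natural map
$v : M'_W \to \mathbb A$, where the affine space $\mathbb A$ is the fiber
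of $(A^r/W_0)^\natural$ over the point $W$.

A fiber $F$ of $(u_1,\ldots,u_s,v)$ is a torsor under
$\bigcap_j \Ker(\chi_j)$ over a translate of $W_0^\natural$. Identifying
$W$ with $W_0$, we get
\[ \cO(F) = \bigoplus_{\chi \in X^*(T')/\Xi}
H^0(W, L_\chi \otimes \cU_{W_0}) = \bC, \]
since the summands with $\chi \notin \Xi$ vanish by
(\ref{eqn:trivial}). In particular, $F$ is a smooth variety.

We claim that $\Omega$ is a union of sets of the form
$\{\delta\} \times F$. The direct image on $W$ of the structure sheaf of
$\DD \times M'_W$ is an increasing union of $S$-stable vector bundles
$\cR_n$. These are associated with finite-dimensional $H'$-submodules
$R_n \subset \cO(\DD \times H')$. The ideal of $\Omega$ meets $\cR_n$ in
an $S$-stable subsheaf $\cI_n$. It is saturated, because $\Omega$ is
integral and dominates $W$. The line bundle $\det \cI_n$ embeds in an
exterior power of $\cR_n$, which is an iterated extension of bundles
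$L_\chi|_W$. So it has a nonzero map to some $L_\chi|_W$, and is
isomorphic to it by (\ref{eqn:trivial}).

Now pull back under the flat morphism $F \to W$. Then $\cR_n$ becomes
$R_n \otimes \cO_F$, and $\det \cI_n$ becomes trivial. The Pl\"ucker
coordinates of $\cI_n$ are thus regular functions on $F$, and hence
constants. Being saturated, the pull-back of $\cI_n$ equals
$I_n \otimes \cO_F$ for a subspace $I_n \subset R_n$. So the preimage of
$\Omega$ under the action map
$\DD \times H' \times F \to \DD \times M'_W$ is a product with $F$. This
proves the claim. Thus $\Omega$ is the preimage of a closed subvariety
of $\DD \times \bG_m^s \times \mathbb A$.

\smallskip\noindent
\emph{Step 3.} We show that each $u_j$ is constant on $\Omega$. The
stabilizer $S_W$ of $W$ in $\Pi$ multiplies $u_j$ by a character $c_j$.
As $S \subset S_W$ has a dense orbit in $\Omega$, it suffices to prove
that $c_j$ has finite image.

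Fix any absolute value on the field $\bC$, archimedean or not. By
N\'eron's theory (see \cite[Chap.~11, \S 1]{La}), every line bundle on an
abelian variety has a canonical metric, unique up to a positive
constant. These metrics are compatible with isomorphisms, tensor
products, and pull-backs by homomorphisms and translations. They are
constant on the trivial bundle. So $\gamma \in \Pi$ multiplies the
metric of $L_\psi$ by a constant which is multiplicative in
$\psi \in X^*(T)$. The components of $\chi_j$ have sum zero, so $\gamma$
acts isometrically on $L_{\chi_j}$. A trivializing section of
$L_{\chi_j}|_W$ has constant norm. Therefore $|c_j(\gamma)| = 1$ for all
$\gamma \in S_W$. As this holds for every absolute value,
$c_j(\gamma)$ is algebraic, and is a root of unity by Kronecker's
theorem.

The preimage of $W$ in $\VV^r$ is a countable union of cosets of the
algebraic subgroup $\VV_W$, defined as the preimage of $\Lie(W_0)$
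under $\VV^r \to \Lie(A^r)$. By Lemma \ref{lem:bialg}, $S_W$ is
generated by finitely many elements and the image of a connected
subgroup of $\VV$. On that subgroup $c_j$ is continuous, hence trivial.
So $c_j$ has finite image.

\smallskip\noindent
\emph{Step 4.} Let $\widetilde W$ be one of these cosets; it is an
affine space. The map $v$ lifts to a polynomial map on $\widetilde W$,
and $u_j$ lifts to $\exp(p_j)$ for a holomorphic function $p_j$. View
$w \in \Lie(\VV_W)$ as a vector field on the preimage of $W$ in $M^r$.
Then $w(u_j)/u_j$ is a regular $T^r$-invariant function there. It is a
polynomial in $v$, since $\cO(W_0^\natural) = \bC$. The fields $w$ lift
to algebraic vector fields which trivialize the tangent bundle of
$\widetilde W$. Hence $dp_j$ is an algebraic form, and $p_j$ is a
polynomial.

By Steps 2 and 3, the preimage of $\Omega$ in $\DD \times \widetilde W$
is defined by algebraic equations on $(\delta,v)$ and by conditions
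$p_j \in a_j + 2 \pi i \bZ$, where the $a_j$ are constants. So it is a
countable union of algebraic subvarieties, and Lemma \ref{lem:bialg}
applies.
\end{proof}

Finitely determined subgroups arise as stabilizers of structures of
finite order. This use of jets in a parallelism is modeled on Gromov's
theory of rigid geometric structures \cite{Gr}.

\begin{lemma}\label{lem:determined}
Let an algebraic group $\cG$ act on a variety $Y'$. Consider finitely
many constructible sets
\[ \Sigma_i \subset \Mor(F_i, Y' \times M) \times K_i, \]
where $F_i$ is a finite scheme, and $K_i$ is a scheme of finite type
with trivial action. Let $S$ be their common stabilizer in
$\cG \times \Pi$. Then the image of $S$ in $\Pi$ is finitely determined.
\end{lemma}

\begin{proof}
Stabilizing $\Sigma_i$ amounts to stabilizing $\overline{\Sigma_i}$ and
$\overline{\Sigma_i} \setminus \Sigma_i$. By induction on the dimension,
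we may assume that the $\Sigma_i$ are closed. An automorphism which maps
a closed set into itself stabilizes it, by noetherianity.

All the data are defined over a countable algebraically closed field
$k_0 \subset \bC$. Put $e := \dim \cG + \dim M$. Every element of
$\cG \times \Pi$ is defined over an extension of $k_0$ of transcendence
degree at most $e$, because the elements of $\Aut_{\gp}(A)$ are defined
over $k_0$. On each irreducible component of each $\Sigma_i$, choose
$e + 1$ independent generic points over $k_0$. Over any extension as
above, one of them remains generic. So $(\sigma,\gamma) \in S$ if and
only if $(\sigma,\gamma)$ sends each chosen point into the corresponding
$\Sigma_i$.

On a connected component of $F_i$, a morphism to $M$ can be written as
$\exp(w) \cdot z$. Here $z \in M$, and $w$ is an element of $\fv$ with
nilpotent coefficients. Its image under $\gamma$ is
$\exp(d\gamma(w)) \cdot \gamma(z)$. This is a regular function of
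$(d\gamma, \gamma(z))$, as the exponential series is finite. Thus $S$ is
defined by a closed condition on
$(\sigma, d\gamma, \gamma z_1, \ldots, \gamma z_r)$ for finitely many
points $z_1,\ldots,z_r \in M$. We eliminate $\sigma$ by Chevalley's
constructibility theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:rel} (ii) in characteristic $0$}
\label{sec:zero}

We return to the notation at the beginning of Section \ref{sec:red}.
Neither $\pi_0 N$ nor $\ell$ changes under an extension of algebraically
closed fields. So we may assume that $k = \bC$. Recall that $X_1$, $Y$
and $Z$ are smooth.

We first recognize the automorphisms of $X_1$ that descend to $X$. Let
$F_n$ be the disjoint union of $n$ copies of the $n$th infinitesimal
neighborhood of the origin in $\bC^{\dim X}$. For $a : F_n \to X_1$,
denote by $\fa(a) \subset \cO(F_n)$ the algebra of functions on the
scheme-theoretic image of $\pi \circ a$. The graph of $\fa$ is
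constructible in the product of $\Mor(F_n,X_1)$ with the scheme of
subspaces of $\cO(F_n)$. To see this, fix which components of $F_n$ map
to the same point of $X$, and fix an affine chart around each of these
points. Then $\fa(a)$ is spanned by the pull-backs of finitely many
monomials in the coordinates of these charts.

\begin{lemma}\label{lem:jets}
For $n \gg 0$, an automorphism $g$ of $X_1$ descends to an automorphism
of $X$ if and only if $\fa(g \circ a) = \fa(a)$ for all
$a : F_n \to X_1$.
\end{lemma}

\begin{proof}
Let $\cO_n \subset \pi_* \cO_{X_1}$ be the subsheaf of those $u$ such
that $a^*u \in \fa(a)$ whenever $a$ is supported in a single fiber of
$\pi$ over the domain of $u$. As $X_1$ is smooth, the $\cO_n$ form a
decreasing sequence of $\cO_X$-modules containing $\cO_X$.

Let $x \in X$ be a closed point, and $u \in \bigcap_n (\cO_n)_x$. The
algebra of global functions on any infinitesimal neighborhood of the
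fiber $\pi^{-1}(x)$ is finite-dimensional. By Krull's theorem, it embeds
in the algebra of functions on some finite subscheme. On that subscheme,
and hence on the whole neighborhood, $u$ agrees with an element of
$\cO_{X,x}$. By the theorem on formal functions, $u$ lies in the
completion of $\cO_{X,x}$. So $u \in \cO_{X,x}$.

Let $\eta$ be an associated point of the coherent sheaf
$\cF := \pi_* \cO_{X_1}/\cO_X$. Intersect $(\cO_n/\cO_X)_\eta$ with the
largest submodule of finite length of $\cF_\eta$. These intersections
are constant for $n \gg 0$. An element of their limit is represented by
a section $u$ which, for every $n$, belongs to $\cO_n$ on some
neighborhood of $\eta$. As $\bC$ is uncountable, some closed point of
$\overline{\{\eta\}}$ lies in all these neighborhoods. By the previous
paragraph, the limit is zero. A nonzero local section of $\cO_n/\cO_X$
would give a nonzero element of such an intersection, at a generic point
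of its support. Since $\cF$ has finitely many associated points, we
conclude that $\cO_n = \cO_X$ for $n \gg 0$.

Take such an $n \geq 2$, and assume that $g$ preserves $\fa$. The
idempotents of $\fa(a)$ record which components of $F_n$ map to the same
point of $X$. So $g$ permutes the fibers of $\pi$ and induces a
homeomorphism of $X$. It also preserves $\cO_n = \cO_X$, and hence
descends. The converse is clear.
\end{proof}

Next, we construct a bundle $M$ adapted to $X$. Let $H$ be the kernel of
$E \to A_G$. It is the product of a diagonalizable group with neutral
component $T_E$, and a vector group $U_E$. Each character $\psi$ of $H$
defines an $E$-linearized line bundle $\cL_\psi \in \Pic^0(A_G)$.

\begin{lemma}\label{lem:extend}
There is an integer $m > 0$ such that every $\cL_\psi^{\otimes m}$
extends to a line bundle on $A$ whose class is fixed by $N^\sharp$.
\end{lemma}

\begin{proof}
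We write line bundles additively. For each weight $\chi$ of $T_E$ in
$\varphi_* L$, the determinant $\cD$ of the weight subsheaf is an
$N^\sharp$-linearized line bundle on $Z$. The group $H$ acts on its
fibers by a character $\psi$ which restricts to a positive multiple of
$\chi$. These characters generate a subgroup of finite index of
$X^*(H)$. So it suffices to extend a positive multiple of $\cL_\psi$
for each of them.

Extend $\cL_\psi$ to some $\xi \in \Pic^0(A)$. The bundle $\cD$ restricts
to $\cL_\psi$ on every fiber of $Z \to Y$. By the seesaw principle,
$\cD$ is the sum of the pull-backs of $\xi$ and of some
$\cM \in \Pic(Y)$.

We claim that there exist $b > 0$ and $\cM' \in \Pic(B)$ such that
$b\cM - \cM'|_Y$ is fixed by $Q^0$. Consider the homomorphism
$t : Q^0 \to B$ giving the action on $B$, and the homomorphism
\[ c : Q^0 \longrightarrow \Pic^0(Y) = B^\vee, \quad
\sigma \longmapsto \sigma^* \cM - \cM. \]
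Twice a symmetric homomorphism $B \to B^\vee$ is of the form
$x \mapsto t_x^* \cM' - \cM'$, where $t_x$ denotes translation by $x$.
So it suffices to find a symmetric
$\lambda \in {\rm Hom}(B,B^\vee) \otimes \bQ$ with $\lambda \circ t = c$.
Both $t$ and $c$ factor through the abelian variety $Q^0/Q^0_{\aff}$.
A closed orbit $B_1 \subset Y$ of $Q^0_{\ant}$ is an abelian variety.
By the Nishi--Matsumura theorem, it is isogenous to $Q^0/Q^0_{\aff}$ and
to $t(Q^0)$. Up to isogeny, we may thus write $B = B_1 \times B_2$, with
$t$ the inclusion of $B_1$ and
$c = (c_1,c_2) : B_1 \to B_1^\vee \times B_2^\vee$. The map $c_1$ is
associated with the line bundle $\cM|_{B_1}$, so it is symmetric. Then
\[ \lambda := \begin{pmatrix} c_1 & c_2^\vee \\ c_2 & 0 \end{pmatrix} \]
is as required, proving the claim.

Put $\cP := b\xi + \cM'|_A$. This restricts to $b\cL_\psi$ on $A_G$, and
its pull-back to $Z$ is fixed by $N^\sharp$. For $g \in N^\sharp$, the
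class $g^*\cP - \cP$ lies in $\Pic^0(A)$, as $g$ acts on $B$ by a
translation. Its pull-back to $X_1$ is zero. Since $A = \Alb(X_1)$, this
class is zero.
\end{proof}

Let $\bar A$ be a copy of $A$, mapping to $A$ by the multiplication
$[m]$, and let $\bar A_G \subset \bar A$ be the copy of $A_G$. Denote by
$\bar N$ the group of all lifts to $\bar A$ of the automorphisms of $A$
induced by $N^\sharp$. If $\cP$ extends $\cL_\psi^{\otimes m}$ as in the
lemma, then $[m]^* \cP$ is an $m$th power in $\Pic(\bar A)$. Its $m$th
roots form a finite $\bar N$-stable set. One of them restricts to
$[m]^* \cL_\psi$ on $\bar A_G$, since $\Pic^0(A) \to \Pic^0(A_G)$ is
surjective on $m$-torsion points.

Choose such a root for each member of a finite generating set
$\psi_1,\ldots,\psi_s$ of $X^*(H)$. These roots define a torsor
$P \to \bar A$ under $T := \bG_m^s$. Let $U$, $M$ and $\Pi$ be attached
to $(\bar A, P)$ as in Section \ref{sec:crit}. Let $\mu$ be the
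composition $M \to \bar A \to A$, and put
\[ X' := X_1 \times_A M, \qquad
N' := \{ (g,\gamma) \in N^\sharp \times \Pi \mid
\mu \circ \gamma = g \circ \mu \}. \]
The projection $X' \to X_1$ is smooth and surjective. Also, $X'$ is
connected, as $H_1(X_1,\bZ) \to H_1(A,\bZ)$ is surjective. The group
$N'$ acts on $X'$. Its image in $N^\sharp$ has finite index, since the
classes defining $P$ have finite orbits under $\bar N$.

\begin{lemma}\label{lem:embed}
There exist an algebraic group $\cG$, homomorphisms $N' \to \cG \to Q$,
a $\cG$-variety $Y'$ with an equivariant morphism to $Y$, and an
$N'$-equivariant closed immersion $X' \to Y' \times M$ over $Y \times M$.
\end{lemma}

\begin{proof}
The translations by $\bar A_G$ lie in $\bar N$. They fix the classes
defining $P$, by connectedness. Their preimage in $\Pi$ is thus an
algebraic group $E_M$, an extension of $\bar A_G$ by $T \times U$, and
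$M$ is an $E_M$-torsor over $\bar A/\bar A_G$. The algebraic group
$E^+ := E \times_{A_G} E_M$ is normal in $N'$. Hence so is its largest
anti-affine subgroup $E'$, which maps onto $\bar A_G$.

We claim that $E' \to E_M$ is injective. The $H$-torsor $E^+ \to E_M$ is
the pull-back of $E \to A_G$, and $E_M$ is isomorphic over $\bar A_G$ to
the restriction of $M$. The line bundles associated with this torsor and
the $\psi_j$ are trivial, by the choice of $P$. The associated
$U_E$-torsor is trivial too, because
$H^1(\bar A,\cO) \to H^1(\bar A_G,\cO)$ is surjective and $M$ maps to
$\bar A^\natural$. So there is an $H$-equivariant morphism from $E^+$ to
the affine variety $\bG_m^s \times U_E$, on which $H$ acts freely. This
morphism is constant on $E'$. Thus $E' \cap H$ is trivial, as claimed.

It follows that $M$ is an $E'$-torsor over a variety $M_0$, the bundle
over $\bar A/\bar A_G$ with affine fiber $E_M/E'$. Now $X'$ is
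projective over $Z \times_A M = Y \times_B M$, and the pull-back of $L$
is relatively ample and $N'$-linearized. By faithfully flat descent,
\[ X' = Y' \times_{M_0} M, \]
where $Y' := X'/E'$ is projective over $Y \times_B M_0$. This gives the
closed immersion. Moreover, $L$ descends to an $N'$-linearized line
bundle $L'$ on $Y'$. It is ample over $Y$, since $M_0 \to B$ is affine.

For some $b > 0$, a coherent subsheaf $\cF$ of the direct image of
$L'^{\otimes b}$ on $Y$ defines an immersion $Y' \to \bP(\cF)$. This
direct image embeds in that of the sheaf
$L^{\otimes b} \otimes f^* \mu_* \cO_M$ on $X_1$. As $\mu_* \cO_M$ is an
increasing union of $N'$-stable vector bundles, we may enlarge $\cF$ so
that it is $N'$-stable. Apply Lemma \ref{lem:bounded} (ii) to the closure
$\overline{Y'} \subset \bP(\cF)$. The closure $\cG$ of the image of $N'$
in $\Aut(\overline{Y'}) \times Q$ is then an algebraic group. By density,
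it stabilizes $Y'$, and $Y' \to Y$ is $\cG$-equivariant.
\end{proof}

We can now finish the proof. Choose $n$ as in Lemma \ref{lem:jets}, and
define $\fa$ on $\Mor(F_n,X')$ by composing with $X' \to X_1$. Let
$S \subset \cG \times \Pi$ be the common stabilizer of
\[ X' \subset Y' \times M, \qquad
X' \times_{X_1} X' \subset (Y' \times M)^2, \]
and of the graph of $\fa$. Then $S$ contains the image of $N'$.

Conversely, every $(\sigma,\gamma) \in S$ induces an automorphism of
$X_1$, by faithfully flat descent. Each morphism $F_n \to X_1$ lifts to
$X'$, so this automorphism preserves $\fa$. Hence it descends to some
$g \in \Aut(X)$. On $Y$, the automorphism $g$ induces the image of
$\sigma$ in $Q$. Thus $g \in N$, and clearly $\ell(g) = \ell(\gamma)$.

So the image of $S$ in $\Aut_{\gp}(A)$ is a subgroup of finite index of
$\Gamma$. It is arithmetic by Lemma \ref{lem:determined} and
Proposition \ref{prop:criterion}. This completes the proof of
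Theorem \ref{thm:rel}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:conv}}
\label{sec:end}

Let $X$ and $G$ be as in Theorem \ref{thm:main}. Replace $G$ with
$\Aut^0(X)$ for the first assertion, and with $\Aut^0(X)_{\aff}$ for the
second. Then $k(X)^G$ is stable under $\Aut(X)$, and has transcendence
degree at most $1$. So $Y$ is a point or a smooth projective curve, and
$Q := \Aut(Y)$ is an algebraic group. It is trivial if there is a dense
orbit. For this choice of $Q$ we have $N = \Aut(X)$, and
Theorem \ref{thm:main} follows from Theorem \ref{thm:rel}.

\begin{remark}\label{rem:elliptic}
The case of a trivial $Q$ would not suffice here. Let $C$ be a complex
elliptic curve, and $\xi \in \Pic^0(C)$ a class of infinite order. Let
$X := \bP(\cO \oplus \cL)$ over $C \times C$, where
$\cL := \xi \boxtimes \cO_C([0])$. The general orbits of $\Aut^0(X)$ are
dense in the fibers of the projection to the second copy of $C$. There
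is a point $t$ of infinite order such that $(a,b) \mapsto (a + b, b + t)$
fixes the class of $\cL$, and hence lifts to $X$. So $\Aut(X)$ acts on
the quotient curve through a countably infinite group. This phenomenon
is the reason for allowing torsors $P$ with nonzero Chern classes in
Section \ref{sec:crit}.
\end{remark}

We turn to Theorem \ref{thm:conv}. It suffices to realize $\HH(\bZ)$ for
an algebraic $\bQ$-subgroup $\HH \subset \SL_n$, where $n \geq 2$. Put
$V := \bZ^n \otimes \bZ^{n+1}$. Choose an elliptic curve $C$ over $k$
with $\End(C) = \bZ$, and let $A := C \otimes V$. Let $G := A^\natural$
be its universal vector extension, with kernel $U$. Then
$\Aut_{\gp}(G) = \Aut_{\gp}(A) = \GL(V)$, and $U \simeq V \otimes k$ as
a $\GL(V)$-module. Below, $\bP$ denotes the space of lines.

Choose $v_1,\ldots,v_{n+2} \in \bZ^{n+1} \setminus \bZ^n$, any $n + 1$ of
which are linearly independent. Let $\Sigma \subset \bP(U)$ be the union
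of the subspaces $\bP(k^n \otimes v_j)$ and of the closure of the image
of $\HH$ in the projective space of matrices $\bP(k^n \otimes k^n)$.
These $n + 3$ sets are pairwise disjoint. An element of $\GL(V)$ which
preserves each $k^n \otimes v_j$ has the form $g \otimes 1$, where
$g \in \GL_n(\bZ)$. It preserves the last set if and only if
$g \in \bG_m \HH$. As $\det(g) = \pm 1$, this means that
$g \in \mu_{2n} \HH$. So the stabilizer $\Delta$ of $\Sigma$ in $\GL(V)$
is commensurable with $\HH(\bZ)$.

The group $U$ acts on $\bP(U \oplus k)$ by translations, and fixes the
hyperplane $\bP(U)$ pointwise. Let $F$ be the functorial resolution of
the blow-up of $\bP(U \oplus k)$ along $\Sigma$. Then $U \rtimes \Delta$
acts on $F$. As $\Sigma$ has codimension at least $2$, it is exactly the
locus over which $F \to \bP(U \oplus k)$ has fibers of positive
dimension. The associated bundle
\[ X := G \times^U F \]
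is a smooth projective variety with a dense $G$-orbit. Its Albanese
morphism is the projection to $A$. The group $\Delta$ acts on $X$, so
$\Delta \subset \ell(\Aut(X))$.

For the converse, let $S \subset \Aut(X)$ be the stabilizer of the fiber
$F$ over the origin. Then $\Aut(X) = GS$. By \cite[Lem.~5.1]{Br18}, the
anti-affine group $G$ is normal in $\Aut(X)$. So each $s \in S$
normalizes $U$ and acts on it by $\ell(s)$. The group $\Aut(F)$ is
algebraic by Theorem \ref{thm:main}. Hence a subgroup of finite index
$S' \subset S$ acts on $F$ through $\Aut^0(F)$. By Blanchard's lemma
\cite[Prop.~4.2.1]{BSU}, this action descends to $\bP(U \oplus k)$, where
it preserves $\Sigma$. A projective transformation which normalizes the
translation group $U$ is affine, and its linear part is its action on
$U$ by conjugation. Therefore $\ell(S') \subset \Delta$.

Thus $\Delta$ has finite index in $\ell(\Aut(X))$. By
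Theorem \ref{thm:rel} (ii), $\pi_0 \Aut(X)$ is commensurable with
$\Delta$, and hence with $\HH(\bZ)$.

\end{document}
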